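\documentclass[letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newenvironment{algorithmblock}[1]
  {\par\smallskip\noindent\textbf{#1.}\ }
  {\par\smallskip}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\first}{first}
\newcommand{\Pclass}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}

\title{Committee-Monotone Proportionality for Weak Rankings\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
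\maketitle

\begin{abstract}
We study voting rules that turn ranked ballots with ties into one ranking of
the candidates, every prefix of which is a proportional committee. The target
notion is inclusion proportionality for solid coalitions (IPSC) at the Droop
quota. The Solid Coalition Refinement rule of Aziz, Lederer, Peters, Peters,
and Ritossa is committee monotone, satisfies IPSC, and is independent of losing
voter blocs, but it is known to be efficient only for strict ballots. They ask
whether a polynomial-time rule can have its properties when ties are allowed.

We resolve this question. Committee monotonicity and IPSC can be achieved
together in polynomial time for arbitrary weak rankings, complete or truncated.
On truncated ballots, independence of losing voter blocs cannot be added unless
$\Pclass=\NP$, even when each ballot has at most two indifference classes. The
first proof applies a packing lemma that Connor used to learn proportional
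committees from violation feedback. The algorithm runs one retention process
for each committee size and makes all of them retain the same candidate. The
hardness proof retains the successive winners of a given rule and forces them
to form a clique.
\end{abstract}

\section{Introduction}

The number of seats to be filled is often unknown when the ballots are counted.
A shortlist may be extended, a party list is read until the seats run out, and
a discussion platform displays as many comments as fit on a screen. Such
applications call for a ranking whose first $k$ candidates form the committee
of size $k$. Rules of this form are called \emph{committee monotone}. The
ballots in these applications commonly contain ties and omit candidates.

The classical fairness requirement for ranked ballots is \emph{proportionality
for solid coalitions} (PSC) \citep{Dummett1984}. A group that places a common
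set of candidates at the top of its ballots is entitled to seats in proportion
to its size. \citet{AzizLee2020,AzizLee2021} extended this requirement to
ballots with ties, first as \emph{generalized PSC} and then as the stronger
\emph{inclusion PSC} (IPSC). For one fixed committee size, their expanding
approvals rule finds a proportional committee in polynomial time.

\citet{AzizEtAl2024} showed that IPSC can hold for all committee sizes at once.
Their \emph{Solid Coalition Refinement} rule (SCR) repeatedly searches for the
most underrepresented solid coalition and then refines it. On truncated ballots
SCR is also \emph{independent of losing voter blocs}: deleting voters who rank
only losers does not change the outcome. For strict ballots the search is easy,
since the candidate set of a solid coalition is a prefix of some ballot. With
ties, solid coalitions can encode the cliques of a graph. Their paper leaves
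open ``whether there is a polynomial-time computable rule for weak preferences
that satisfies the axiomatic properties of SCR.'' We take up this problem:

\begin{center}
\emph{Which guarantees of Solid Coalition Refinement can be kept in polynomial
time\\ when voters may express indifference?}
\end{center}

We use a lemma from the work of \citet{Connor2026} on learning approval
committees from reported violations. His learner permanently retains each
candidate that an oracle returns, and a packing argument on the witness groups
bounds the number of retained candidates. The packing argument uses only the
sizes of the groups and the way they intersect. It therefore still applies when
the groups are not solid coalitions at all, as may happen in our algorithm.

\subsection{Our results}

The answer depends on whether independence of losing voter blocs is counted
among the required properties. We settle both cases.

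We first show that committee monotonicity and IPSC can be achieved efficiently
(Theorem~\ref{thm:main}). For $n$ voters and $m$ candidates, our rule computes
its ranking with $O(nm^4)$ minimum cuts. It keeps a separate list of witness
groups for each committee size. Before extending the ranking, it filters the
remaining candidates once per size, from the largest size to the smallest. Each
filter leaves at least one candidate of every coalition that the later filters
must protect, although the rule never identifies these coalitions. For complete
weak rankings, independence of losing voter blocs is vacuous, so this rule has
all three properties.

We then show that on truncated ballots the three properties cannot be achieved
in polynomial time unless $\Pclass=\NP$ (Theorem~\ref{thm:hard}). The result
applies to every rule, and it needs only generalized PSC. Given any rule with
the three properties and a graph with clique number greater than $M^3$, we find
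a clique of size $M$ using $M$ calls to the rule. The obstacle is purely
computational, since the three properties are compatible
(Appendix~\ref{sec:compatible}). Table~\ref{tab:results} places the two results
next to what was known.

\begin{table}[t]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Ballots} & \textbf{Properties} & \textbf{Previously} & \textbf{This paper}\\
\midrule
Strict & monotonicity, IPSC, independence & polynomial time & \\
Weak & monotonicity, IPSC & achievable; complexity open
  & polynomial time {\scriptsize(Thm.~\ref{thm:main})}\\
Weak, truncated & monotonicity, IPSC, independence & complexity open
  & $\NP$-hard {\scriptsize(Thm.~\ref{thm:hard})}\\
\bottomrule
\end{tabular}
\caption{Complexity of computing a rule with the listed properties. Earlier
results are due to \citet{AzizEtAl2024}. Hardness is under Turing reductions.}
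\label{tab:results}
\end{table}

\subsection{Related work}

The closest work is that of \citet{AzizEtAl2024}. The idea of passing to a
smaller set of candidates to protect a smaller coalition is theirs. SCR does
this by optimizing over solid coalitions, starting from the most
underrepresented one. Our rule uses a tractable relaxation and treats the
quotas in the opposite order. Independence of losing voter blocs was introduced
by \citet{GrahamSquireEtAl2024}.

Lemma~\ref{lem:packing} comes from \citet{Connor2026},
who applies it to a similar retention process for approval ballots and a single committee size. Our relaxation
resembles the expanding approvals rule \citep{AzizLee2020} in that it lets
voters support a common candidate without agreeing on a whole top set. Voter
budgets, as used by that rule, are another way to do the counting that we do by
packing. The new ingredients are the filter that reconciles all committee sizes
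and the reduction of Section~\ref{sec:hardness}.

For approval ballots, \citet{BrillPeters2023} identify IPSC with the axiom PJR+,
which the committee-monotone sequential Phragm\'en rule satisfies. They also
propose axioms for weak rankings that can be verified efficiently, such as
rank-PJR+. It would be natural to aim for one of these, but
\citet{AzizEtAl2024} show that this family is incompatible with committee
monotonicity. We accordingly do not replace IPSC by a stronger axiom.

\section{The Ranking Model}
\label{sec:model}

\subsection{Proportional representation}

Let $N$ be a set of $n\ge1$ voters and $C$ a set of $m$ candidates. The
\emph{ballot} of voter $i$ consists of a set $A_i\subseteq C$ of \emph{ranked}
candidates and a complete, transitive relation $\succsim_i$ on $A_i$, with
strict part $\succ_i$. A \emph{profile} lists one ballot per voter. Complete
weak rankings have $A_i=C$, and approval ballots have a single indifference
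class. For $d\in A_i$, write
$$
P_i(d):=\{c\in A_i : c\succ_i d\}.
$$
The \emph{Droop quota} for committee size $k\in\{1,\ldots,m\}$ is
$q_k:=n/(k+1)$.

\begin{definition}[Solid coalition \citep{AzizLee2020}]
A pair $(S,T)$ of nonempty sets $S\subseteq N$ and $T\subseteq C$ is a
\emph{(generalized) solid coalition} if $T\subseteq A_i$ and
$P_i(d)\subseteq T$ for all $i\in S$ and $d\in T$. Its \emph{periphery} is
$$
\per(S,T):=\bigcup_{i\in S}\ \bigcup_{d\in T}\ \{c\in A_i: c\succsim_i d\}.
$$
\end{definition}

Thus no member of $S$ strictly prefers a candidate outside $T$ to one inside.
The periphery contains $T$ and the candidates that some member likes as much as
a candidate in $T$. Since $\succsim_i$ is complete on $A_i$,
\begin{equation}
i\in S \ \text{ and }\ c\in A_i\setminus\per(S,T)
\quad\Longrightarrow\quad T\subseteq P_i(c).
\label{eq:outside}
\end{equation}

\begin{definition}[Generalized PSC and IPSC \citep{AzizLee2020,AzizLee2021}]
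A committee $W\subseteq C$ of size $k$ satisfies \emph{generalized PSC} if, for
every integer $\ell\ge1$ and every solid coalition $(S,T)$ with $|S|>\ell q_k$,
$$
|W\cap\per(S,T)|\ge\min\{\ell,|T|\}.
$$
It satisfies \emph{IPSC} if every such coalition has $T\subseteq W$ or
$|W\cap\per(S,T)|\ge\ell$.
\end{definition}

IPSC implies generalized PSC. It also implies the version of IPSC with the Hare
condition $|S|\ge\ell n/k$.

We need to measure violations against partial committees as well. For any
$W\subseteq C$, call a solid coalition $(S,T)$ \emph{$k$-deficient for $W$} if
$$
T\not\subseteq W
\qquad\text{and}\qquad
|S|>q_k\bigl(1+|W\cap\per(S,T)|\bigr).
$$
A committee of size $k$ satisfies IPSC if and only if no solid coalition is
$k$-deficient for it. Since $q_k$ decreases in $k$,
\begin{equation}
k\text{-deficient for }W
\quad\Longrightarrow\quad
j\text{-deficient for }W'\ \text{ for all } j\ge k\text{ and }W'\subseteq W.
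\label{eq:monotone}
\end{equation}

\subsection{Rules and their properties}

A \emph{rule} $f$ maps each profile $R$ and size $k$ to one committee $f(R,k)$
of size $k$. It satisfies generalized PSC or IPSC if all its outputs do.

\begin{definition}[Committee monotonicity]
A rule is \emph{committee monotone} if $f(R,k)\subseteq f(R,k+1)$ for every
profile $R$ and every $k<m$.
\end{definition}

A committee-monotone rule amounts to a ranking $c_1,\ldots,c_m$ for each
profile. We write $W_t:=\{c_1,\ldots,c_t\}$ for its prefixes, with
$W_0:=\varnothing$.

\begin{definition}[Independence of losing voter blocs \citep{GrahamSquireEtAl2024}]
A rule is \emph{independent of losing voter blocs} if $f(R',k)=f(R,k)$ whenever
$R'$ is a nonempty profile obtained from $R$ by deleting some voters who rank no
member of $f(R,k)$.
\end{definition}

\section{Retention for One Committee Size}
\label{sec:one-size}

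Suppose that candidates are retained one at a time, and that each is charged to
a group of voters. If every new group is large compared with the number of
earlier groups it meets, the process cannot last long. The following lemma is
the packing lemma of \citet{Connor2026}, restated with a strict inequality and
an arbitrary quota.

\begin{lemma}
\label{lem:packing}
Let $q>0$, let $h\ge1$, and let $S_1,\ldots,S_h$ be subsets of a finite set $N$.
Let $\mu_t$ be the number of indices $s<t$ with $S_s\cap S_t\ne\varnothing$. If
$|S_t|>q(1+\mu_t)$ for every $t$, then $h<|N|/q$.
\end{lemma}

\begin{proof}
We use induction on $h$. Discard $S_h$ and the $\mu_h$ earlier sets that meet
it. The other $h-1-\mu_h$ sets lie in $N\setminus S_h$ and still satisfy the
hypothesis. Hence $h-1-\mu_h\le(|N|-|S_h|)/q$, either by induction or because no
set is left. Adding the inequality $1+\mu_h<|S_h|/q$ completes the proof.
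\end{proof}

At the quota $q_k$, the lemma allows at most $k$ groups. To prove IPSC for
$W_k$, it is therefore enough to show that a deficient coalition would supply a
group numbered $k+1$. This is the case if each of the $k$ members is charged to a
group, and the voters of that coalition are charged only for candidates in its
periphery.

For a fixed $k$, there may be many acceptable ways to choose the next candidate.
A choice that is acceptable for one size can be fatal for another.

\begin{example}
Consider the two ballots $a\succ_1 b\sim_1 c$ and $b\succ_2 a\sim_2 c$. The
coalition $(\{1,2\},\{a,b,c\})$ is $1$-deficient for the empty set. Retaining
$c$ repairs it, and $\{c\}$ satisfies IPSC. For $k=2$, however, the quota is
$2/3$, so each voter alone is entitled to her first choice. The only IPSC
committee of size two is $\{a,b\}$, and no valid ranking begins with $c$.
\end{example}

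\section{Retention for All Committee Sizes}
\label{sec:all-sizes}

We run one retention process for each size $k$. Its state is a \emph{ledger},
which is a list of groups of voters and is initially empty. For $S\subseteq N$,
let $\mu_k(S)$ be the number of entries of ledger $k$ that meet $S$. Call $S$
\emph{$k$-heavy} if
$$
|S|>q_k\bigl(1+\mu_k(S)\bigr).
$$
Only $k$-heavy groups will be appended to ledger $k$, so every ledger will
satisfy the hypothesis of Lemma~\ref{lem:packing}. The task is to find one
candidate that all the processes can charge to suitable groups.

\subsection{Safe Candidates}

Fix a size $k$, the current ledger, and a \emph{pool} $X\subseteq C$ of
candidates still under consideration. For $d\in D\subseteq X$, let
$$
Y(d,D):=\{i\in N: d\in A_i\text{ and }P_i(d)\cap X\subseteq D\}.
$$

\begin{definition}
\label{def:safe}
A set $D\subseteq X$ is \emph{claimed} if $Y(d,D)$ contains a $k$-heavy group
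for some $d\in D$. The \emph{free voters} of a candidate $c\in X$ are
$$
F(c):=\{i\in N: c\in A_i\text{ and }P_i(c)\cap X\text{ is not claimed}\}.
$$
The candidate $c$ is \emph{safe} if $F(c)$ contains a $k$-heavy group.
\end{definition}

These notions depend on $k$ and $X$, which we specify when needed. A voter is
free to support $c$ unless she strictly prefers all the candidates of some
claimed set. Unlike the voters of a solid coalition, those in $Y(d,D)$ need not
agree about the rest of $D$. The empty set is not claimed. Since $Y(d,D)$ grows
with $D$, every subset of $X$ that contains a claimed set is claimed.

\begin{lemma}
\label{lem:safe}
Every claimed set contains a safe candidate.
\end{lemma}

\begin{proof}
Let $D'$ be an inclusion-minimal claimed subset of the given set. Choose
$d\in D'$ such that $Y(d,D')$ contains a $k$-heavy group. For $i\in Y(d,D')$, we
have $P_i(d)\cap X\subseteq D'\setminus\{d\}$, so $P_i(d)\cap X$ is not claimed,
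by minimality. Hence $Y(d,D')\subseteq F(d)$, and $d$ is safe.
\end{proof}

Safety can be tested efficiently. The next lemma is the standard reduction of a
selection problem to a minimum cut \citep{Rhys1970}.

\begin{lemma}
\label{lem:cut}
Given $Y\subseteq N$, one minimum-cut computation finds a $k$-heavy subset of
$Y$ or shows that there is none. All safe candidates in a pool, each with a
$k$-heavy group of free voters, can be found with $O(nm^2)$ such computations.
\end{lemma}

\begin{proof}
Build a network with a source, a sink, a node for each voter in $Y$, and a node
for each ledger entry. Join the source to each voter with capacity $k+1$, each
voter to every entry containing her with infinite capacity, and each entry to
the sink with capacity $n$. The cheapest cut whose source side contains exactly
the voters $S\subseteq Y$ has capacity $(k+1)|Y\setminus S|+n\mu_k(S)$. A
minimum cut therefore maximizes $(k+1)|S|-n\mu_k(S)$ over $S\subseteq Y$. A
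group is $k$-heavy exactly when this quantity exceeds $n$.

Testing whether a given set is claimed takes at most $m$ cuts, one for each
choice of $d$. The sets $F(c)$ are determined by testing the at most $nm$ sets
$P_i(c)\cap X$. One further cut per candidate decides safety.
\end{proof}

\subsection{Filtering from Large Sizes to Small}

\begin{algorithmblock}{Simultaneous Retention}
In round $t=1,\ldots,m$, choose $c_t$ as follows.
\begin{enumerate}
\item Set $X_{m+1}:=C\setminus W_{t-1}$.
\item For $k=m,m-1,\ldots,t$, find the safe candidates for size $k$ and pool
$X_{k+1}$. If there are any, call $k$ \emph{active} and let $X_k$ be the set of
these candidates. Otherwise let $X_k:=X_{k+1}$.
\item Retain the first candidate of $X_t$, in a fixed order on $C$, as $c_t$.
\item For each active $k$, append to ledger $k$ a $k$-heavy subset of $F(c_t)$,
where $F$ is computed for size $k$ and pool $X_{k+1}$.
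\end{enumerate}
\end{algorithmblock}

The pools are nonempty and nested. For each active $k$, the candidate
$c_t\in X_t\subseteq X_k$ is safe for size $k$ and pool $X_{k+1}$, so the last
step is possible. The ledgers change only in that step. We fix a deterministic
minimum-cut algorithm, which makes the output unique.

The order of the filters matters. By \eqref{eq:monotone}, a coalition that is
deficient for some size is deficient for all larger sizes. It is therefore
protected by all the filters that run before its own.

\begin{lemma}
\label{lem:invariant}
Let $t\le k\le m$, and let $(S,T)$ be a solid coalition that is $k$-deficient
for $W_{t-1}$. Then $k$ is active in round $t$. Moreover, if the group appended
to ledger $k$ in round $t$ meets $S$, then $c_t\in\per(S,T)$.
\end{lemma}

\begin{proof}
We use induction on $t$, assuming the statement for all earlier rounds, all
sizes, and all coalitions.

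We first show that $S$ is $j$-heavy at the start of round $t$ for every
$j\ge k$. By \eqref{eq:monotone}, $(S,T)$ is $j$-deficient for $W_{s-1}$ for
every $s\le t$. By the induction hypothesis, an entry of ledger $j$ that meets
$S$ was appended in a round $s<t$ with $c_s\in\per(S,T)$. Each round appends at
most one entry to that ledger, and different rounds retain different
candidates. Hence $\mu_j(S)\le|W_{t-1}\cap\per(S,T)|$, and
$$
|S|>q_j\bigl(1+|W_{t-1}\cap\per(S,T)|\bigr)\ge q_j\bigl(1+\mu_j(S)\bigr).
$$

We next follow $T$ through the filters. Initially $T\cap X_{m+1}\ne\varnothing$,
since $T\not\subseteq W_{t-1}$. Let $k\le j\le m$, and suppose that
$D:=T\cap X_{j+1}$ is nonempty. Take any $d\in D$. Every $i\in S$ ranks $d$ and
has $P_i(d)\subseteq T$, so $P_i(d)\cap X_{j+1}\subseteq D$. Thus, for size $j$
and pool $X_{j+1}$, the set $Y(d,D)$ contains the $j$-heavy group $S$, and $D$
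is claimed. By Lemma~\ref{lem:safe}, $D$ contains a safe candidate. It follows
that $j$ is active and $T\cap X_j\ne\varnothing$. Descending from $j=m$ to
$j=k$, we conclude that $k$ is active and that $T\cap X_{k+1}$ is claimed for
size $k$ and pool $X_{k+1}$.

Finally, let $i\in S$ belong to the group appended to ledger $k$. Then $i$ is a
free voter of $c_t$, so $c_t\in A_i$ and $P_i(c_t)\cap X_{k+1}$ is not claimed.
If $c_t$ were outside $\per(S,T)$, then \eqref{eq:outside} would give
$T\cap X_{k+1}\subseteq P_i(c_t)\cap X_{k+1}$. The latter set would contain a
claimed set and so be claimed, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:main}
For every profile of weak, possibly truncated rankings, Simultaneous Retention
computes in polynomial time a ranking all of whose prefixes satisfy IPSC. In
particular, it defines a polynomial-time rule that is committee monotone and
satisfies IPSC.
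\end{theorem}

\begin{proof}
Suppose that a solid coalition $(S,T)$ is $k$-deficient for $W_k$. By
\eqref{eq:monotone}, it is $k$-deficient for $W_0,\ldots,W_{k-1}$.
Lemma~\ref{lem:invariant} shows that $k$ is active in each of the first $k$
rounds. After these rounds, ledger $k$ therefore consists of groups
$S_1,\ldots,S_k$, each of which was $k$-heavy with respect to its predecessors.

By the same lemma, $S$ meets $S_t$ only if $c_t\in\per(S,T)$. Thus $S$ meets at
most $|W_k\cap\per(S,T)|$ of these groups. Since $(S,T)$ is $k$-deficient for
$W_k$, the sequence $S_1,\ldots,S_k,S$ satisfies the hypothesis of
Lemma~\ref{lem:packing} with $q=q_k$. This gives $k+1<n/q_k=k+1$, which is
impossible. Hence $W_k$ satisfies IPSC.

There are $m$ rounds with at most $m$ filters each. By Lemma~\ref{lem:cut}, the
algorithm computes $O(nm^4)$ minimum cuts. Each network has at most $n+m+2$
nodes, and its finite capacities are integers of size at most $\max\{n,m+1\}$.
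\end{proof}

\section{Retention Against a Rule}
\label{sec:hardness}

In Simultaneous Retention, a voter can help make a set claimed without ranking
any eventual winner. We now show that every efficient committee-monotone
proportional rule must let such voters affect the outcome, unless
$\Pclass=\NP$.

We treat the rule as an oracle that returns one candidate at a time. Committee
monotonicity lets us force a new first winner by adding voters. Independence
then lets us delete the voters who do not rank that winner. On profiles that
encode a graph, the winners that we retain form a clique.

\subsection{Profiles from Graphs}

Fix a graph $G$ with vertex set $V$ and clique number $\omega(G)$, and an
integer $M\ge2$. There is a candidate $d_v$ for each $v\in V$, and there is a
set $Z$ of $M$ further candidates. We use three kinds of voters.
\begin{itemize}
\item Each vertex $v$ has $M$ \emph{vertex voters}. They rank $d_v$ first and
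the candidates $d_u$ of all neighbors $u$ of $v$ tied in second place. They rank
nobody else.
\item A bloc $B$ of $M^4$ voters ranks exactly the candidates in $Z$, all tied.
\item A \emph{helper} of $v$ ranks only $d_v$.
\end{itemize}
For a nonempty clique $K$, the vertex voters of $K$ form a solid coalition with
the set $\{d_v:v\in K\}$. Its periphery is disjoint from $Z$.

The reduction uses an increasing sequence of group sizes, each of which nearly
divides $|B|$. For $1\le t\le M$, put
$$
L_t:=M+1-t,\qquad Q_t:=\lfloor M^4/L_t\rfloor,\qquad r_t:=M^4-L_tQ_t .
$$
Then $Q_t\ge M^3$ and $0\le r_t<M$. For $t\ge2$ we have
$L_{t-1}=L_t+1\le M$, and hence
\begin{equation}
Q_t-Q_{t-1}>\frac{M^4}{L_t(L_t+1)}-1\ge M^2-1\ge(t-1)M .
\label{eq:gap}
\end{equation}

\subsection{Extracting a Clique}

Let $f$ be a committee-monotone rule that satisfies generalized PSC and is
independent of losing voter blocs. Write $\first(R)$ for the member of $f(R,1)$.

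\begin{algorithmblock}{Clique Retention}
Let $R_0$ consist of $B$ and all vertex voters, and put $K_0:=\varnothing$ and
$V_0:=V$. In round $t=1,\ldots,M$, do the following.
\begin{enumerate}
\item Form $R_t^+$ from $R_{t-1}$ by adding $Q_t-M$ helpers of each vertex in
$V_{t-1}$.
\item If $\first(R_t^+)=d_v$ for some $v\in V_{t-1}$, set $v_t:=v$. Otherwise
stop and report failure.
\item Put $K_t:=K_{t-1}\cup\{v_t\}$, and let $V_t$ be the set of neighbors of
$v_t$ in $V_{t-1}$.
\item Form $R_t$ from $R_t^+$ by deleting every voter outside $B$ who does not
rank $d_{v_t}$.
\end{enumerate}
\end{algorithmblock}

By construction, $K_t$ is a clique of size $t$, and $V_t$ is the set of vertices
outside $K_t$ that are adjacent to all of $K_t$. For $t\ge1$, the profile $R_t$
consists of $B$, the vertex voters of $K_t\cup V_t$, and $Q_t-M$ helpers of
$v_t$.

\begin{lemma}
\label{lem:clique}
If $\omega(G)>M^3$, then Clique Retention does not fail.
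\end{lemma}

\begin{proof}
We prove by induction that the first $t$ rounds succeed and that
$\first(R_t)\notin Z$.

For $t=0$, suppose that $\first(R_0)\in Z$, and let $K$ be a maximum clique. No
vertex voter ranks a candidate in $Z$. By independence, deleting the vertex
voters of $V\setminus K$ leaves the first winner unchanged. In the remaining
profile, the $M|K|>M^4$ vertex voters of $K$ are a strict majority. Generalized
PSC with $k=\ell=1$ puts the first winner in the periphery of their coalition,
which is disjoint from $Z$. This is a contradiction.

Now let $t\ge1$. If $\first(R_t^+)$ were in $Z$, deleting the helpers added in
round $t$ would leave it unchanged. This would give $\first(R_{t-1})\in Z$,
contrary to the induction hypothesis. Hence
\begin{equation}
\first(R_t^+)\notin Z .
\label{eq:not-z}
\end{equation}

We next determine the committee that $f$ selects on $R_t^+$ for the size
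$k:=|V_{t-1}|+L_t$, which lies between $1$ and the number of candidates. Let $n$
be the number of voters in $R_t^+$. Each vertex in $V_{t-1}$ contributes $Q_t$
voters, counting its helpers, and $B$ contributes $L_tQ_t+r_t$. If $t=1$, there
are no other voters, so $n-kQ_t=r_1<Q_1$. If $t\ge2$, the other voters are the
vertex voters of $K_{t-1}$ and the helpers of $v_{t-1}$. By \eqref{eq:gap},
$$
n-kQ_t=r_t+(t-1)M+(Q_{t-1}-M)<Q_{t-1}+(t-1)M<Q_t .
$$
In both cases $Q_t>n/(k+1)=q_k$.

For $v\in V_{t-1}$, the $Q_t$ vertex voters and helpers of $v$ have $d_v$ as
their unique first choice. They form a solid coalition with the set $\{d_v\}$,
and its periphery is $\{d_v\}$. Generalized PSC therefore requires
$d_v\in f(R_t^+,k)$. The pair $(B,Z)$ is a solid coalition with periphery $Z$.
Since $|B|\ge L_tQ_t>L_tq_k$ and $|Z|\ge L_t$, at least $L_t$ members of $Z$ are
also required. These requirements account for all $k$ seats, so
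$$
f(R_t^+,k)\subseteq\{d_v:v\in V_{t-1}\}\cup Z .
$$
By committee monotonicity, $\first(R_t^+)\in f(R_t^+,k)$. Together with
\eqref{eq:not-z}, this shows that $\first(R_t^+)=d_v$ for some $v\in V_{t-1}$,
so round $t$ succeeds.

The last step of the round deletes only voters who do not rank $d_{v_t}$. By
independence, $\first(R_t)=d_{v_t}\notin Z$.
\end{proof}

We combine the lemma with the following theorem of \citet{Zuckerman2007}, which
derandomizes a result of \citet{Hastad1999}: for every $\varepsilon>0$, it is
$\NP$-hard to approximate the clique number of a graph with vertex set $V$
within a factor of $|V|^{1-\varepsilon}$.

\begin{theorem}
\label{thm:hard}
Unless $\Pclass=\NP$, no polynomial-time rule for weak, truncated rankings is
committee monotone, satisfies generalized PSC, and is independent of losing
voter blocs. This holds even if every ballot has at most two indifference
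classes and independence is required only for $k=1$.
\end{theorem}

\begin{proof}
Suppose that such a rule exists, and let $G$ be a graph with at least one
vertex. Run Clique Retention for every $M$ with $2\le M\le|V|$. Return the
largest clique produced by a successful run, or a single vertex if no run
succeeds. Each profile has $O(|V|M^4)$ voters and $|V|+M$ candidates, so the
procedure takes polynomial time. Its ballots have at most two indifference
classes, and Lemma~\ref{lem:clique} uses independence only for $k=1$.

If $\omega(G)=1$, the output is optimal. Otherwise let $M\ge1$ be the largest
integer with $M^3<\omega(G)$. The output has at least $M$ vertices, trivially if
$M=1$ and by Lemma~\ref{lem:clique} if $M\ge2$. Since
$(2M)^3\ge(M+1)^3\ge\omega(G)$, it has at least $\omega(G)^{1/3}/2$ vertices.
The approximation factor is thus at most $2|V|^{2/3}$, which is at most
$|V|^{3/4}$ for all sufficiently large graphs. Zuckerman's theorem with
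$\varepsilon=1/4$ gives $\Pclass=\NP$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The two theorems separate the roles that solid coalitions play in SCR. To obtain
proportionality at every committee size, a rule does not need to find them. It
can protect a larger, tractable family of claims and charge each winner to
groups that pack. Once voters who rank only losers must have no influence, the
rule's own choices reveal a large clique, and no efficient relaxation is
possible unless $\Pclass=\NP$.

Some questions remain. We have not tried to optimize the running time of
Simultaneous Retention. The proof of Theorem~\ref{thm:hard} uses the Droop quota
at $k=1$, and we do not know whether the theorem holds for the Hare quota. It
also uses committee monotonicity to force each new winner, so it leaves the
following case open.

\begin{question}
Without committee monotonicity, can a polynomial-time rule for weak, truncated
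rankings satisfy IPSC and be independent of losing voter blocs?
\end{question}

\section*{Disclosure of AI Use}
This paper, including its proofs, was written by an AI system. The proofs have
not been checked by a proof assistant.

\appendix

\section{Compatibility of the three properties}
\label{sec:compatible}

We check that the properties in Theorem~\ref{thm:hard} are compatible in our
model when running time is unrestricted. The rule below is a version of SCR, and
the result should be credited to \citet{AzizEtAl2024}. We include a short proof
from Lemma~\ref{lem:packing}.

In round $t$, call a solid coalition $(S,T)$ \emph{open} if
$T\not\subseteq W_{t-1}$, and define its \emph{value} as
$$
\frac{|S|}{1+|W_{t-1}\cap\per(S,T)|}.
$$
If no coalition is open, retain the first unselected candidate. Otherwise build
a chain of open coalitions. Start with one of maximum value. After $(S,T)$, take
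one of maximum value among the open coalitions $(S',T')$ with $T'\subsetneq T$,
and stop when there is none. Retain as $c_t$ the first unselected candidate in
the last set of the chain. Ties are broken by fixed orders on the candidates and
on the pairs $(S,T)$ that do not depend on the profile. Note that $c_t$ belongs
to the candidate set of every coalition in the chain.

\begin{proposition}
This rule is committee monotone, satisfies IPSC, and is independent of losing
voter blocs.
\end{proposition}

\begin{proof}
The rule produces a ranking, so it is committee monotone.

Suppose that $(S_{k+1},T_{k+1})$ is $k$-deficient for $W_k$. In every round
$t\le k$, this coalition is open and has value greater than $q_k$. We may thus
let $(S_t,T_t)$ be the last coalition in the chain of round $t$ whose value
exceeds $q_k$.

Let $s<t\le k+1$, and suppose that $i\in S_s\cap S_t$. In round $s$, the
coalition $(S_t,T_t)$ is open and has value greater than $q_k$, by
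\eqref{eq:monotone}. If $c_s\notin\per(S_t,T_t)$, then \eqref{eq:outside} and
the solidity of $(S_s,T_s)$ give
$$
T_t\subseteq P_i(c_s)\subseteq T_s\setminus\{c_s\}.
$$
The chain of round $s$ would then continue past $(S_s,T_s)$ with a value greater
than $q_k$, a contradiction. Hence $S_t$ meets at most
$|W_{t-1}\cap\per(S_t,T_t)|$ earlier groups. Lemma~\ref{lem:packing}, applied to
$S_1,\ldots,S_{k+1}$, gives $k+1<n/q_k=k+1$. This contradiction proves IPSC.

Finally, delete some voters who rank none of $c_1,\ldots,c_k$, and suppose that
the first $t-1$ rounds are unchanged, where $t\le k$. The deletion creates no
solid coalitions and does not change the values of those that survive. Every
coalition in the chain of round $t$ survives, because all its voters rank $c_t$.
Thus round $t$ builds the same chain, or again finds no open coalition, and
retains the same candidate. By induction, $W_k$ is unchanged.
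\end{proof}

\end{document}
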